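\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\PP{\mathbf{P}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\mm{\overline{\mathcal{M}}}
\def\TT{\overline{\mathcal{T}}}
\def\ev{\mathrm{ev}}
\def\Pic{\mathrm{Pic}}

\begin{document}
\title{$K3$ surfaces and moduli of \'etale triple covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space $\cT_g$ of non-cyclic \'etale triple covers of curves of genus $g$ is uniruled for $g\leq 5$, whereas $\cT_6$ has non-negative Kodaira dimension. The first result comes from $K3$ surfaces with a symplectic action of $\mathfrak S_3$, the second from a Koszul determinant. It follows that the moduli space of principally polarized abelian fourfolds with a point of order $3$ is uniruled.
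\end{abstract}

\maketitle

\section{Introduction}

A connected \'etale triple cover $C'\rightarrow C$ of a smooth complex projective curve of genus $g\geq 2$ is \emph{non-cyclic} if its Galois closure $\widetilde C\rightarrow C$ has group $G:=\mathfrak S_3$. The quotient $\widehat C:=\widetilde C/\ZZ_3$ is then an \'etale double cover of $C$, defined by a point $\eta\in \Pic^0(C)$ of order $2$, and $\widetilde C\rightarrow \widehat C$ corresponds to a subgroup of order $3$ of the Prym variety of $[C,\eta]$. These covers are parametrized by an irreducible variety $\cT_g$ of dimension $3g-3$, see \cite{E}, \cite{CLP}. It comes with two maps
$$\xymatrix{
 & \cT_g \ar[dl] \ar[dr] & \\
 \cR_g & & \cA_{g-1}^{(3)}
}$$
where $\cR_g$ is the moduli space of Prym curves and $\cA_{g-1}^{(3)}$ is that of principally polarized abelian varieties of dimension $g-1$ with a point of order $3$. Since $-1$ is an automorphism, it makes no difference whether one marks the point or the subgroup it generates.

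Galeotti \cite{Ga}, who writes $\cR_{g,S_3}^{S_3}$ for $\cT_g$, proved that this space is of general type for odd $g\geq 13$. This leaves open the question of where $\cT_g$ first fails to be uniruled. We answer it:

\begin{theorem}\label{main}
The moduli space $\cT_g$ is uniruled for $2\leq g\leq 5$. The moduli space $\cT_6$ has non-negative Kodaira dimension, and so is not uniruled.
\end{theorem}

The space $\cT_2$ was studied by Lange and Ortega \cite{LO}. We know of no earlier result on the Kodaira dimension of $\cT_4$, $\cT_5$ or $\cT_6$. For comparison, $\cM_{16}$ is uniruled \cite{FV2}, and so is $\cR_8$, see \cite{FV1}. The moduli space $\cR_{g,3}$ of \emph{cyclic} triple covers is of general type for $g\geq 12$ by \cite{CEFS}, while $\cR_{5,3}$ is birational to a projective bundle over a moduli space of $K3$ surfaces by \cite{GV}. We do not determine the exact Kodaira dimension of $\cT_6$, and we do not treat the genera $g\geq 7$.

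\vskip 3pt

We now describe the geometry behind Theorem \ref{main}. If $G$ acts symplectically on a $K3$ surface $X$, the quotient $\bar S=X/G$ has eight singularities of type $A_1$ and three of type $A_2$, see \cite{X}. A smooth ample curve on $\bar S$ avoiding these points inherits a connected \'etale $G$-cover. In genus $4$ a general cover arises in this way, in analogy with Mukai's theorem \cite{Mu} in genus $11$:

\begin{theorem}\label{k3}
There is a $5$-dimensional family of sextic surfaces $\bar S=X/G\subset \PP^4$, where $X$ is a $K3$ surface with a symplectic action of $G$, whose smooth hyperplane sections dominate $\cT_4$.
\end{theorem}

To reach genus $5$ we use the boundary argument by which Farkas and Verra \cite[Section 4]{FV1} pass from $\cR_7$ to $\cR_8$. Gluing two base points of a pencil on $\bar S$ produces a curve $\Gamma$ which sweeps out a boundary divisor $\Delta_0'$ of the compactification $\TT_5$. We find that $\Gamma\cdot \Delta_0'=15$ and $\Gamma\cdot K_{\TT_5}=-1$, so the canonical class is not pseudoeffective. The resulting rational curves are not contracted by the Prym map, which gives:

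\begin{corollary}\label{a4}
The moduli space $\cA_4^{(3)}$ is uniruled.
\end{corollary}

In genus $6$ we construct a pluricanonical form. Let $V$ be the rank $2$ bundle on $C$ of functions on $C'$ having trace zero. Then $V\otimes \eta\cong V$. The spaces
$$U:=H^0(C,K_C\otimes \eta)\ \mbox{ and }\ W_n:=H^0(C,K_C^{\otimes n}\otimes V)$$
fit into a Koszul complex
\begin{equation}\label{koszul}
0\longrightarrow \textstyle\bigwedge^2U\otimes W_1\longrightarrow U\otimes W_2\longrightarrow W_3\longrightarrow 0,
\end{equation}
whose terms have dimensions $100$, $150$ and $50$.

\begin{theorem}\label{exact}
The complex (\ref{koszul}) is exact for a general point of $\cT_6$.
\end{theorem}

The locus where (\ref{koszul}) is not exact is a rank two version of the torsion bundle divisors of Chiodo, Eisenbud, Farkas and Schreyer \cite{CEFS}. They verify the corresponding vanishing statements by computer on nodal rational curves. We use a nodal rational curve with a symmetry of order $6$, on which the calculation can be done by hand. The determinant of (\ref{koszul}) then defines an effective representative of $2K_{\TT_6}$.

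\section{The compactified moduli space of triple covers}

Let $\pi:\TT_g\rightarrow \mm_g$ be the normalization of $\mm_g$ in the function field of $\cT_g$. It is the coarse space of a smooth stack of admissible $G$-covers $\widetilde C\rightarrow C$, for which we refer to \cite{ACV} and \cite{Ga}. We say that a node of $C$ has \emph{index} $k\in\{1,2,3\}$ if the monodromy around its vanishing cycle has order $k$. At a point above such a node, the universal deformation of $\widetilde C$ has equation $zw=\tau$, and the node of $C$ has smoothing parameter $\tau^k$. The parameters $\tau$ of the various nodes are part of a coordinate system on the stack.

We write $\lambda$ for the Hodge class and $\delta=\delta_0+\delta_1+\cdots$ for the boundary class of $\mm_g$, and use the same symbols for their pull-backs. For a prime boundary divisor $\Delta\subset \TT_g$, let $\delta_\Delta$ be the part of $\pi^*(\delta)$ supported on $\Delta$. Grouping these classes by the index of the node, we have
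$$\delta=\delta^{(1)}+\delta^{(2)}+\delta^{(3)}.$$

\begin{lemma}\label{canonical}
For $g\geq 4$ one has $K_{\TT_g}=13\lambda-\sum_\Delta c_\Delta\delta_\Delta$. Here $c_\Delta\leq 3$ if $\Delta$ lies over $\Delta_1\subset \mm_g$, and $c_\Delta=1+\frac 1k$ for every other boundary divisor of index $k$.
\end{lemma}

\begin{proof}
By \cite{HM} we have $K_{\mm_g}=13\lambda-2\delta-\delta_1$, and $\pi$ has no ramification divisor over $\cM_g$. By the Hurwitz formula, it suffices to show that $\pi$ has ramification index $k$ along a divisor of index $k$ not lying over $\Delta_1$. This ramification index is the length of the orbit, under the Dehn twist, of the conjugacy class of the monodromy representation. The case $k=1$ is clear.

Suppose the vanishing cycle has monodromy $\sigma\neq 1$. We claim that each component of its complement has monodromy group $G$. If the cycle separates, then $\sigma$ is a product of commutators on either side, so both groups are non-abelian. If it does not separate and the complement has abelian monodromy, then the surface relation shows that the monodromy of a dual cycle commutes with $\sigma$ as well. This is impossible, as $G$ has trivial centre.

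The $j$-th power of the Dehn twist leaves the representation unchanged on one component of the complement. It either conjugates the other side by $\sigma^j$, or multiplies the monodromy of the dual cycle by $\sigma^j$. By the claim, the result is conjugate to the original representation only if $\sigma^j=1$.
\end{proof}

One boundary divisor plays a special role. Given $[\widetilde C\rightarrow C]\in \cT_{g-1}$ and points $\tilde x,\tilde y\in \widetilde C$ in different orbits, we identify $\sigma\tilde x$ with $\sigma\tilde y$ for all $\sigma\in G$. The closure of the locus of the covers so obtained is denoted by $\Delta_0'\subset \TT_g$. It is irreducible, because $\cT_{g-1}$ and $\widetilde C\times \widetilde C$ are. Thus $\Delta_0'$ is the only divisor of index $1$ over $\Delta_0$ whose general point induces a connected cover of the normalization.

The singularities of $\TT_g$ impose no adjunction conditions. We need this for $g=6$:

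\begin{theorem}[Galeotti \cite{Ga}]\label{extension}
For $n$ sufficiently large and divisible, every $n$-canonical form on the smooth locus of $\TT_6$ extends to a resolution of singularities of $\TT_6$.
\end{theorem}

\section{Sextic $K3$ surfaces with an $\mathfrak S_3$-cover}

Let $\mathfrak N$ be the Nikulin lattice, generated by eight orthogonal classes of square $-2$ and by their half-sum. Its discriminant form is that of $\mathbb H(2)^{3}$, where $\mathbb H$ is the hyperbolic plane, see \cite{vGS}. We set
$$M:=\mathfrak N\oplus A_2(-1)^{3}\ \mbox{ and }\ T:=\mathbb H(2)^{2}\oplus \mathbb H(6)\oplus A_2(-1).$$
These lattices have signatures $(0,14)$ and $(3,5)$, and their discriminant forms are opposite. This is clear at the prime $2$. At the prime $3$ the forms are $\langle a,a,a\rangle$ and $\langle a,a,-a\rangle\cong \langle -a,-a,-a\rangle$, where $\langle a\rangle$ is the discriminant form of $A_2(-1)$. By \cite{Ni}, the lattices $M$ and $T$ are mutual orthogonal complements in the $K3$ lattice.

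Let $L\in T$ be the sum of a root of $A_2(-1)$ and a vector of square $8$ in $\mathbb H(2)$. Then $L^2=6$. Since $L$ has product $1$ with another root of $A_2(-1)$, the sublattice $\ZZ L\oplus M$ is primitive. By the surjectivity of the period map, there is a $5$-dimensional family of $K3$ surfaces whose very general member $S$ satisfies
$$\Pic(S)=\ZZ L\oplus M.$$
We fix such a surface. After applying reflections we may assume that $L$ is nef. \emph{Every curve on $S$ has $L$-degree divisible by $6$.} It follows from \cite{SD} that $|L|$ maps $S$ birationally onto a normal sextic $\bar S\subset \PP^4$ with singularities $8A_1+3A_2$. All hyperplane sections of $\bar S$ are integral.

The eight nodes form an even set, so there is a double cover $\bar Y\rightarrow \bar S$ branched exactly at them. The surface $\bar Y$ has six points of type $A_2$. Its minimal resolution $Y$ is a $K3$ surface with a symplectic involution $\iota$. By \cite[Section 1]{vGS}, one can write
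$$H^2(Y,\ZZ)=\mathbb H^{3}\oplus E_8(-1)\oplus E_8(-1),$$
in such a way that $\iota$ exchanges the last two summands and the pull-back of $L$ has the form $\widehat L=(2h,\xi,\xi)$. The anti-invariant lattice is $E_8(-2)$. For each exceptional curve $R$ of $Y\rightarrow \bar Y$, the class $R-\iota R$ has square $-4$, so it corresponds to a root of $E_8$.

\begin{lemma}\label{cover}
There is a $K3$ surface $X$ and a cyclic triple cover $X\rightarrow \bar Y$, branched exactly at the six singular points, such that $X\rightarrow \bar S$ is Galois with group $G$.
\end{lemma}

\begin{proof}
Choose a point of $\bar Y$ over each $A_2$ point of $\bar S$, with exceptional curves $R_i,R_i'$, where $i=1,2,3$. The corresponding roots $\rho_i,\rho_i'$ span a sublattice $A_2^{3}\subset E_8$. It is not primitive, since its discriminant group needs three generators and its complement has rank $2$. So $E_8$ contains a non-zero vector $\frac13\sum \epsilon_i(\rho_i-\rho_i')$ with $\epsilon_i\in\{0,\pm1\}$. Its square $\frac23\sum\epsilon_i^2$ is an integer, hence after relabelling all $\epsilon_i$ equal $1$.

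The class $\sum_i(R_i-R_i'-\iota R_i+\iota R_i')$ is therefore divisible by $3$ in $\Pic(Y)$, and it defines the triple cover. The surface $X$ is smooth, with trivial canonical bundle and Euler number $3\cdot 6+6=24$. The involution $\iota$ inverts the character defining the cover, so it lifts to $X$ and the Galois group over $\bar S$ is $G$.
\end{proof}

The surface $\bar Y$ carries a second polarization, which will allow us to recover it from a curve.

\begin{lemma}\label{plane}
There is an ample Cartier divisor $D$ on $\bar Y$ with $D^2=2$ and $D+\iota D=\widehat L$. The system $|D|$ defines a finite double cover $\bar Y\rightarrow \PP^2$, and $H^0(\bar Y,3D-\widehat L)=0$.
\end{lemma}

\begin{proof}
Every class in $E_8/2E_8$ contains a vector of square $0$, $2$ or $4$. We choose $\xi'$ so that $2\xi'-\xi$ is such a vector, and set $D:=(h,\xi',\xi-\xi')$. Then $D+\iota D=\widehat L$, and $D$ is algebraic since anti-invariant classes are. We have $4D^2=12+(D-\iota D)^2$, with $(D-\iota D)^2\in\{0,-4,-8\}$. As $D^2$ is even, $D^2=2$ and $D-\iota D$ corresponds to a root $\rho$ of $E_8$. Moreover $D\cdot\widehat L=6$.

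If $R$ is an exceptional curve with root $\rho_R$, then $D\cdot R=-\frac12\langle \rho,\rho_R\rangle$. So all the products $\langle\rho,\rho_R\rangle$ are even. If one of them were non-zero, then $\rho=\pm\rho_R$ would have odd product with the root of the adjacent exceptional curve. Hence $D\cdot R=0$ for all $R$, and $D$ descends to a Cartier divisor on $\bar Y$.

Every curve on $\bar Y$ has $\widehat L$-degree a positive multiple of $6$. Thus all members of $|D|$ on $\bar Y$ are integral. Since $h^0(D)\geq 3$, the divisor $D$ is nef and has no fixed component, so by \cite{SD} it is base point free with $h^0(D)=3$. The class $F:=3D-\widehat L$ satisfies $F\cdot D=0$ and $F^2=-6$. An irreducible curve $Z\subset Y$ with $D\cdot Z=0$ has $Z^2=-2$. Since $D^\perp$ is negative definite, $(\widehat L\cdot Z)^2=(F\cdot Z)^2\leq 12$, whence $\widehat L\cdot Z=0$. So $D$ is ample on $\bar Y$. Finally $F$ is non-trivial of $D$-degree zero, so it is not effective.
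\end{proof}

Let $C\subset \bar S$ be a smooth hyperplane section. Its preimages $\widehat C\subset\bar Y$ and $\widetilde C\subset X$ are ample, hence connected, so $[\widetilde C\rightarrow C]\in\cT_4$.

\begin{proposition}\label{recover}
The cover $\widetilde C\rightarrow C$ determines the pair $(\bar S,C)$ up to countably many possibilities.
\end{proposition}

\begin{proof}
By Lemma \ref{plane}, the restriction maps
\begin{equation}\label{restr}
H^0(\bar Y,nD)\longrightarrow H^0\bigl(\widehat C,\OO_{\widehat C}(nD)\bigr)
\end{equation}
are injective for $n\leq 3$. So the image of $\widehat C$ in $\PP^2$ lies on no cubic, and $\widehat C$, which has genus $7$, is mapped birationally onto a plane sextic.

We claim that $\OO_{\widehat C}(D)$ is an isolated point of $W^2_6(\widehat C)$. Otherwise, subtracting points gives $\dim W^1_5(\widehat C)\geq 2$. By the theorems of Martens and Mumford \cite[Chapter IV, \S 5]{ACGH}, the curve $\widehat C$ is then hyperelliptic, bielliptic or trigonal. Projection from a general point of the sextic has degree $5$, so the Castelnuovo--Severi inequality excludes the first two cases. In the third case the unique $\mathfrak g^1_3$ would contain an $\iota$-invariant divisor, which is impossible since $\iota$ acts freely on $\widehat C$. This proves the claim. We may therefore regard $\OO_{\widehat C}(D)$ as given.

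We also write $D$ for its pull-back to $X$. Since $D-\widetilde C=-\iota D$, Kodaira vanishing gives
$$H^0(X,D)\cong H^0\bigl(\widetilde C,\OO_{\widetilde C}(D)\bigr),$$
and this space has dimension $5$. Its $\ZZ_3$-invariant part has a basis $x_0,x_1,x_2$. Each of the other two eigenspaces has the form $H^0(Y,D-e)$, where $e=\frac13\sum(R+2R')$ is a sum over the six pairs of exceptional curves, suitably ordered. As $e^2=-4$ and $D\cdot e=0$, both are non-zero by Riemann--Roch. They are thus spanned by sections $u$ and $v$.

The space $H^0(\bar Y,2D)$ consists of the conics in $x_0,x_1,x_2$, and the cubics form a hyperplane in $H^0(\bar Y,3D)$. The section $u^3$ is not a cubic. Indeed, the ramification indices of $X\rightarrow\PP^2$ along divisors are at most $2$, so such a cubic would be the cube of a linear form, and $u$ would be invariant. The same holds for $v^3$. We obtain unique relations
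$$uv=f_2(x_0,x_1,x_2)\ \mbox{ and }\ v^3-\gamma u^3=f_3(x_0,x_1,x_2),$$
with $\deg f_n=n$ and $\gamma\in\CC^*$. By the injectivity of (\ref{restr}), one can read off $f_2$, $f_3$ and $\gamma$ on the curve $\widetilde C$.

Now $u^3/x_0^3$ generates the function field of $\bar Y$ over that of $\PP^2$, and
$$\gamma (u^3)^2+f_3\,u^3-f_2^3=0.$$
So the double plane $\bar Y\rightarrow\PP^2$ is determined by the curve. Its branch locus $f_3^2+4\gamma f_2^3=0$ is one of Zariski's sextics with six cusps on a conic. Finally, $\widehat C$ is a component of the preimage of a known plane curve, and $\iota$ lies in the countable group $\mathrm{Aut}(Y)$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{k3}.} As $S$ varies in a small open subset of the period domain, the pairs $(\bar S,C)$ form a complex manifold of dimension $5+4=9$, which maps holomorphically to $\cT_4$. If the general fibre had positive dimension, then the fibre through a very general point would contain uncountably many non-isomorphic pairs with $\Pic(S)=\ZZ L\oplus M$. This contradicts Proposition \ref{recover}. Since $\cT_4$ is irreducible of dimension $9$, the image is Zariski dense.
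\hfill$\Box$

\section{The uniruledness of $\TT_5$}

We keep the surface $\bar S=X/G$ and choose a general pencil $\{C_t\}_{t\in\PP^1}$ of hyperplane sections. Its six base points are smooth points of $\bar S$. Each singular member is integral and has a single node. Eleven of these nodes lie at the singular points of $\bar S$, and the others lie at smooth points.

We pick two base points $x,y$ and lifts $\tilde x,\tilde y\in X$. Identifying $\sigma\tilde x$ with $\sigma\tilde y$ on each curve $\widetilde C_t$, for all $\sigma\in G$, we obtain a rational curve
$$\Gamma\longrightarrow \Delta_0'\subset\TT_5.$$

\begin{lemma}\label{numbers}
The curve $\Gamma$ is disjoint from $\pi^{-1}(\Delta_1\cup\Delta_2)$ and satisfies
$$\Gamma\cdot\lambda=5,\quad \Gamma\cdot\delta^{(2)}=16,\quad \Gamma\cdot\delta^{(3)}=9\ \mbox{ and }\ \Gamma\cdot\delta^{(1)}=\Gamma\cdot\Delta_0'=15.$$
\end{lemma}

\begin{proof}
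The first assertion holds because all the curves $C_t$ are integral. The blow-up of $S$ at the base points is fibred in curves of genus $4$. For this fibration $\lambda$ has degree $\chi(\OO_S)+3=5$ and $\delta$ has degree $24+6+4\cdot 3=42$. Gluing two sections of square $-1$ does not change the degree of $\lambda$ and lowers that of $\delta$ by $2$. So $\Gamma\cdot\delta=40$.

The member passing through a point of type $A_n$ contributes $n+1$ to $\delta$. Its vanishing cycle generates the local fundamental group of $\bar S$, so the node has index $n+1$. All other nodes have index $1$. Hence $\Gamma\cdot\delta^{(2)}=8\cdot 2$ and $\Gamma\cdot\delta^{(3)}=3\cdot 3$, which leaves $\Gamma\cdot\delta^{(1)}=15$.

It remains to see that $\Delta_0'$ is the only divisor of index $1$ meeting $\Gamma$. For this it suffices that $\widetilde C_t$ be irreducible whenever $C_t$ has its node at a smooth point of $\bar S$. Such a curve $\widetilde C_t$ has six nodes and square $36$. Suppose it has $m\geq 2$ components. They are permuted transitively by $G$, so each component $Z$ has $Z\cdot\widetilde C_t=36/m$. The Hodge index theorem gives $Z^2\leq 36/m^2$. Distinct components then meet in at least $18(1-\frac1m)\geq 9$ points in total, a contradiction.
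\end{proof}

\noindent\emph{Proof of Theorem \ref{main} for $g\leq 5$.} The hyperplanes through two general points $x,y\in\bar S$ form a net. So a general hyperplane section with two general marked points occurs in a pencil as above. By Theorem \ref{k3}, the curves $\Gamma$ pass through a Zariski dense subset of $\Delta_0'$. Lemmas \ref{canonical} and \ref{numbers} give
$$\Gamma\cdot K_{\TT_5}=13\cdot 5-2\cdot 15-\frac32\cdot 16-\frac43\cdot 9=-1.$$

Suppose that $K_{\TT_5}$ is pseudoeffective, and let $A$ be ample on $\mm_5$. For small rational $\epsilon>0$, the class $K_{\TT_5}+\epsilon\,\pi^*A$ is negative on all the curves $\Gamma$. It is also represented by a $\mathbb Q$-divisor $a\Delta_0'+E$, where $a\geq 0$ and $E$ is effective and does not contain $\Delta_0'$. We can choose $\Gamma\not\subset E$, and then $\Gamma\cdot(a\Delta_0'+E)\geq 15a\geq 0$, a contradiction. Thus the canonical class is not pseudoeffective on $\TT_5$, nor on any resolution of it. By \cite{BDPP}, the space $\cT_5$ is uniruled.

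The space $\cT_4$ is uniruled by Theorem \ref{k3}, since the pencils on $\bar S$ have $\lambda>0$. For $g=2,3$ the general fibre of the Prym map $\cR_g\rightarrow\cA_{g-1}$ is unirational of positive dimension. For $g=3$ this is in \cite{Ve}. For $g=2$ the Prym variety depends on only four of the six branch points of $C$, and one moves the other two. Along a general fibre the monodromy acts on the Prym variety by $\pm1$, so it preserves every subgroup of order $3$. Hence the rational curves in such a fibre lift to $\cT_g$.
\hfill$\Box$

\vskip 4pt

\noindent\emph{Proof of Corollary \ref{a4}.} By \cite{Do}, the Prym map $\cR_5\rightarrow\cA_4$ is dominant, and its general fibre is birational to a double cover of the Fano surface of a smooth cubic threefold. So the map $\cT_5\rightarrow\cA_4^{(3)}$, whose target is irreducible, is dominant, and its general fibre is a surface of general type. A rational curve through a general point of $\cT_5$ is therefore not contracted.
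\hfill$\Box$

\section{The Kodaira dimension of $\TT_6$}

Let $f:\widetilde{\mathcal C}\rightarrow \TT_6$ be the universal Galois cover over the moduli stack, let $\omega$ be its relative dualizing sheaf, and let $\mathbb V$ be the irreducible $2$-dimensional representation of $G$. We denote by $\mathcal U$ the part of $f_*\omega$ on which $G$ acts by the sign character, and we set
$$\mathcal W_n:=\mathrm{Hom}_G(\mathbb V,f_*\omega^{\otimes n}).$$
These are vector bundles whose formation commutes with base change. Over $\cT_6$ their fibres are $U$ and $W_n$. Since $\mathbb V\otimes\mathrm{sign}\cong\mathbb V$, the complex (\ref{koszul}) extends to a complex of vector bundles
$$\mathcal K:\quad \textstyle\bigwedge^2\mathcal U\otimes\mathcal W_1\longrightarrow\mathcal U\otimes\mathcal W_2\longrightarrow\mathcal W_3,$$
placed in degrees $0,1,2$. We assume Theorem \ref{exact} for now and prove it in \S\ref{bisecants}. The determinant of $\mathcal K$ is then a non-zero rational section $\vartheta$ of the line bundle
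$$\mathcal L:=\det\mathcal K^1\otimes(\det\mathcal K^0)^{-1}\otimes(\det\mathcal K^2)^{-1}.$$

\begin{lemma}\label{class}
One has $c_1(\mathcal L)=26\lambda-4\delta^{(1)}-2\delta^{(2)}-\frac83\delta^{(3)}$.
\end{lemma}

\begin{proof}
We apply Mumford's formulas \cite{Mum}, namely $12\lambda=\kappa+\delta$ and $\lambda_n=\lambda+\binom n2\kappa$, to the families of curves $\widehat C$ and $C'=\widetilde C/\ZZ_2$. Their $\kappa$ classes are $2\kappa$ and $3\kappa$. Counting the nodes above a node of each index, we find that their boundary classes are
$$2\delta^{(1)}+\tfrac12\delta^{(2)}+2\delta^{(3)}\ \mbox{ and }\ 3\delta^{(1)}+\tfrac32\delta^{(2)}+\tfrac13\delta^{(3)}$$
respectively. Subtracting the contribution of $C$, we get
$$c_1(\mathcal U)=\lambda-\tfrac18\delta^{(2)},\qquad c_1(\mathcal W_n)=2\lambda+n(n-1)(12\lambda-\delta)-\tfrac18\delta^{(2)}-\tfrac29\delta^{(3)}.$$
The bundles $\mathcal U,\mathcal W_1,\mathcal W_2$ have ranks $5,10,30$. Therefore
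\begin{align*}
c_1(\mathcal L)&=-10c_1(\mathcal U)-10c_1(\mathcal W_1)+5c_1(\mathcal W_2)-c_1(\mathcal W_3)\\
&=26\lambda-4\delta+2\delta^{(2)}+\tfrac43\delta^{(3)}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{order}
The section $\vartheta$ is regular along every divisor of the stack which does not lie over $\Delta_1$. Along those of index $2$ it vanishes to order at least $2$ in the parameter $\tau$.
\end{proposition}

\begin{proof}
We restrict to a general disc transverse to the divisor, over which the total space $\widetilde{\mathcal C}$ is a smooth surface. The order of $\vartheta$ at the centre is $\ell(H^1\mathcal K)-\ell(H^2\mathcal K)$, where $\ell$ denotes length.

The sections of $\mathcal U$ have only finitely many common zeros on this surface. Indeed, $K_C\otimes\eta$ is base point free on a non-hyperelliptic curve. The central curve $C$ is either irreducible or has two components of genus at least $2$. In both cases each component carries a section of $\mathcal U$ which does not vanish identically on it.

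The complex $\mathcal K$ is obtained by applying $\mathrm{Hom}_G(\mathbb V,Rf_*(-))$ to the complex of sheaves
$$\textstyle\bigwedge^2\mathcal U\otimes\omega\longrightarrow\mathcal U\otimes\omega^{\otimes2}\longrightarrow\omega^{\otimes3},$$
because $G$ acts trivially on $\bigwedge^2\mathcal U\otimes R^1f_*\omega$. Let $\mathcal F$ be the kernel of the first map. As $H^0\mathcal K=0$, the sheaf $\mathcal F$ contributes to the order of $\vartheta$ only through $R^1f_*\mathcal F$, and this contribution is non-negative.

The other two cohomology sheaves are supported at the base points. There they are the Koszul homology modules $H_1$ and $H_0$ of the five local functions given by a basis of $\mathcal U$. The Euler characteristic of this Koszul complex vanishes, since $5>2$, and its partial Euler characteristics are non-negative \cite[Chapter IV, Appendix II]{Se}. Hence $\ell(H_1)\geq\ell(H_0)$. If a base point has stabilizer of order $k\leq2$, then $\mathbb V$ restricts to $2/k$ copies of the regular representation of the stabilizer. So the orbit of this point contributes
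\begin{equation}\label{local}
\frac2k\bigl(\ell(H_1)-\ell(H_0)\bigr)\geq0.
\end{equation}

A point above a node of index $3$ is not a base point. Indeed, $\eta$ is a line bundle near the node, and by the proof of Lemma \ref{canonical} it is non-trivial on each component of the normalization. So some section of $\omega_C\otimes\eta$ has non-zero residue at the node. This proves that $\vartheta$ is regular.

A node of index $2$ is non-separating, since a transposition is not a product of commutators. Its normalization $(N,x,y)$ is a general $2$-pointed curve of genus $5$. The double cover is given by a square root $B$ of $\OO_N(x+y)$, and the fibre of $\mathcal U$ is $H^0(N,K_N\otimes B)$. As $h^0(N,B)=0$, this space separates $x$ and $y$. So at a point above the node, the sections of $\mathcal U$ generate the maximal ideal $(z,w)$. Then $\ell(H_0)=1$ and $\ell(H_1)=3$, and the contribution (\ref{local}) equals $2$.
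\end{proof}

\noindent\emph{Proof of Theorem \ref{main} for $g=6$.} Let $\mathfrak D$ be the closure in $\TT_6$ of the divisor of $\vartheta$ on $\cT_6$. It is effective, and in $\Pic(\TT_6)\otimes\mathbb Q$ we can write
$$\mathfrak D=26\lambda-\sum_\Delta b_\Delta\delta_\Delta.$$
Recall that $\delta^{(2)}$ has local equation $\tau^2=0$. If $\Delta$ does not lie over $\Delta_1$, then Lemma \ref{class} and Proposition \ref{order} show that $b_\Delta$ is at least $4$, $3$ or $\frac83$, according as $\Delta$ has index $1$, $2$ or $3$. In each case $b_\Delta\geq2c_\Delta$.

For $\Delta$ lying over $\Delta_1$ we use the standard test curve, as in \cite{FL}. Attach a general pointed curve of genus $5$ to a base point of a pencil of plane cubics. This gives a curve in $\Delta_1$ on which $\lambda,\delta_0,\delta_1$ have degrees $1,12,-1$, and which meets no other boundary divisor. Let $Z\subset\Delta$ be a component of its preimage, of degree $d$ over it. It meets no other divisor over $\Delta_1$, since each of its curves has only one separating node. Such curves $Z$ sweep out $\Delta$, so
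$$0\leq Z\cdot\mathfrak D\leq 26d-\frac83\cdot12d+b_\Delta d.$$
Hence $b_\Delta\geq6\geq2c_\Delta$.

By Lemma \ref{canonical}, the class $2K_{\TT_6}=\mathfrak D+\sum_\Delta(b_\Delta-2c_\Delta)\delta_\Delta$ is effective. Theorem \ref{extension} now gives a non-zero pluricanonical form on a resolution of $\TT_6$.
\hfill$\Box$

\subsection{A rational quartic with six bisecant lines.}\label{bisecants}\hfill

\vskip 4pt

It remains to prove Theorem \ref{exact}. We specialize to a cover of a rational curve with six nodes of index $2$. Its Prym-canonical model is a rational normal quartic together with six bisecant lines. The analogous curves of genus $7$ are used in \cite{FV1}.

Let $\mu\neq1$ be a complex number close to $1$. We define $c$ close to $-1$, then $r$, and $p$ close to $e^{\pi i/6}$, by
$$c^2=\frac{1+2\mu}{\mu(2+\mu)},\qquad r=-c(2+\mu),\qquad p^6=\mu c^3.$$
Then $p^{12}\neq1$. Let $N'\rightarrow\PP^1_t$ be the smooth triple cover with equation
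\begin{equation}\label{cubic}
v^3+rv^2-t^6(rv+1)=0.
\end{equation}
For $t=p$ the left hand side equals $(v-c)^2(v-\mu c)$. The cover is invariant under $(t,v)\mapsto(1/t,1/v)$ and under $(t,v)\mapsto(\zeta t,v)$, where $\zeta=e^{\pi i/3}$. The discriminant of (\ref{cubic}) is $4r^3t^{12}s^2$, where
$$s^2=t^6+t^{-6}-p^6-p^{-6}.$$
The cover is unramified over $0$ and $\infty$, and simply branched at the twelve points $x_j=\zeta^j/p$ and $y_j=\zeta^jp$. So $N'$ has genus $4$. The poles of $v$ have order $3$ and lie over $\infty$, and those of $1/v$ have order $3$ and lie over $0$.

On the Galois closure we have the three roots $v_1,v_2,v_3$ of (\ref{cubic}), and $s$ is a constant multiple of $t^{-6}\prod_{i<j}(v_i-v_j)$. For each $j$, we choose points over $x_j$ and $y_j$ at which $v_1=v_2$, and we glue their orbits equivariantly. The result is an admissible $G$-cover of the curve $C_0=\PP^1/(x_j\sim y_j)$, which has genus $6$.

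For a function $g$ on $N'$ which is regular over a branch point $x$, we set
$$\ev_x(g):=\bigl(g(v_1)-g(v_3)\bigr)(x)\ \mbox{ and }\ \partial_x(g):=\frac{g(v_1)-g(v_2)}{s}(x),$$
both evaluated at the chosen point over $x$. These functionals vanish on functions of $t$.

The form $\omega_0:=dt/(ts^2)$ has simple poles with opposite residues at $x_j$ and $y_j$, and zeros of order $5$ at $0$ and $\infty$. Hence the fibre $U$ of $\mathcal U$ has the basis $t^{i-2}s\,\omega_0$, for $0\leq i\leq4$. The fibre $W_1$ of $\mathcal W_1$ consists of forms $g\,\omega_0$, where $g$ is a function on $N'$ of trace zero, with poles of order at most $5$ over $0$ and $\infty$ and no others, such that $\ev_{x_j}(g)=\ev_{y_j}(g)$ for all $j$.

Let $\mathbb W$ be the space of functions on $N'$ of trace zero, with poles of order at most $4$ over $0$ and $\infty$ and no others. By Riemann--Roch it has dimension $21-9=12$. A basis is given by the trace zero parts of
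\begin{equation}\label{basis}
t^mv\quad(-4\leq m\leq1)\ \ \mbox{ and }\ \ t^m/v\quad(-1\leq m\leq4).
\end{equation}

\begin{lemma}\label{limit}
Suppose that the first map of (\ref{koszul}) has a kernel at every point of $\cT_6$. Then there is a non-zero symmetric Laurent polynomial $\Psi(a,b)=\sum_{|i|,|l|\leq1}h_{il}\,a^ib^l$, with coefficients $h_{il}\in\mathbb W$, such that for each pair $(x,y)=(x_j,y_j)$ one has
\begin{align}
x^{-1}(a-x)(b-x)\,(\ev_x\Psi)(a,b)&=y^{-1}(a-y)(b-y)\,(\ev_y\Psi)(a,b),\label{one}\\
(\partial_y\Psi)(x,b)&=(\partial_x\Psi)(y,b).\label{two}
\end{align}
\end{lemma}

\begin{proof}
Smooth the cover over a disc, with smooth total space, and extend the above basis of $U$ to a basis $u_0,\ldots,u_4$ of $\mathcal U$. By assumption there is a skew-symmetric matrix $(\Phi_{il})$ of sections of $\mathcal W_1$, non-zero on the central fibre, such that
\begin{equation}\label{syz}
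\sum_iu_i\Phi_{il}=0\ \mbox{ for all } l.
\end{equation}
On the central fibre write $\Phi_{il}=g_{il}\,\omega_0$ and $\Phi(a,b)=\sum g_{il}\,a^ib^l$. This polynomial is skew-symmetric, and by (\ref{syz}) it vanishes for $a=t$. Hence
$$\Phi(a,b)=(a-b)\cdot\frac{(a-t)(b-t)}{t}\cdot ab\,\Psi(a,b),$$
where $\Psi$ is symmetric and has exponents in $\{-1,0,1\}$. The middle factor has a simple pole at $t=0$ and at $t=\infty$. By Gauss's lemma the coefficients of $\Psi$ lie in $\mathbb W$. The equality $\ev_x\Phi=\ev_y\Phi$ is (\ref{one}).

Now work on the total space, at the chosen point over the node $x\sim y$. Take coordinates $z,w$ along the two branches, on which the stabilizer acts by $-1$, and trivialize $\omega$ by $dz/z$. Then the $u_i$ are odd functions, as are the differences $\Phi_{il}(v_1)-\Phi_{il}(v_2)$. These differences also satisfy (\ref{syz}). The coefficient of $zw$ in that identity involves only the linear terms of the factors, and its vanishing reads
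$$x^{-2}(\partial_y\Phi)(x,b)+y^{-2}(\partial_x\Phi)(y,b)=0.$$
Substituting the expression for $\Phi$ and dividing by $b(b-x)(b-y)(x-y)/(xy)$ gives (\ref{two}).
\end{proof}

The automorphism $t\mapsto\zeta t$ decomposes $\mathbb W$ into eigenspaces $\mathbb W_m$, with eigenvalues $\zeta^m$ for $m\in\ZZ/6$. From now on we write $x=1/p$, $y=p$ and $q=p^2$. We are free to rescale $\ev_x,\ev_y$ by one common constant and $\partial_x,\partial_y$ by another.

\begin{lemma}\label{transfer}
The functionals $\ev_x,\ev_y$ form a basis of the dual of $\mathbb W_m$. After a rescaling which does not depend on $m$, the coefficients of $\partial_y$ and $\partial_x$ in this basis converge as $\mu\rightarrow1$. In the limit, where $q=\zeta$, one has
$$\partial_y=-\tfrac12\bigl(\ev_y+3q^m\ev_x\bigr)\ \mbox{ and }\ \partial_x=\tfrac12\bigl(\ev_x+3q^{-m}\ev_y\bigr).$$
\end{lemma}

\begin{proof}
At a branch point with double root $v_1$ and simple root $v_3$, the value $\partial(g)$ is a fixed constant times $t^6(v_1-v_3)^{-2}\frac{\partial g}{\partial v}(v_1)$. The pair $(v_1,v_3)$ equals $(c,\mu c)$ at $y$ and $(1/c,1/(\mu c))$ at $x$. After rescaling we obtain the following values:
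$$\begin{array}{c|cccc}
 &\ev_y&\partial_y&\ev_x&\partial_x\\ \hline
v& c& c& -1/(\mu c)& 1/c\\
1/v& -1/(\mu c)& -1/c& c& -c
\end{array}$$
Let $n\in\{-1,0,1\}$. By (\ref{basis}), modulo functions of $t$, the space $\mathbb W_n$ consists of the functions $c^{-1}t^n(\alpha v+\beta/v)$, and $\mathbb W_{n+3}$ consists of the functions $p^3c^{-1}t^n(\alpha v/t^3+\beta t^3/v)$. In both cases
\begin{align*}
\ev_y&=p^n(\alpha-\nu\beta),&\partial_y&=p^n(\alpha-\mu\nu\beta),\\
\ev_x&=p^{-n}(\beta-\nu\alpha),&\partial_x&=p^{-n}(\mu\nu\alpha-\beta).
\end{align*}
Here $\nu=1/(\mu c^2)=(2+\mu)/(1+2\mu)$ on $\mathbb W_n$, and $\nu=c$ on $\mathbb W_{n+3}$. As $\nu^2\neq1$, the first assertion follows. Solving for $\alpha$ and $\beta$, we find
$$\partial_y=d\,\ev_y+e\,q^n\ev_x\ \mbox{ and }\ \partial_x=-d\,\ev_x-e\,q^{-n}\ev_y,$$
where $d=(1-\mu\nu^2)/(1-\nu^2)$ and $e=\nu(1-\mu)/(1-\nu^2)$. Explicitly,
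\begin{align*}
d&=-\frac{1+\mu+\mu^2}{3(1+\mu)},& e&=-\frac{(2+\mu)(1+2\mu)}{3(1+\mu)}&&\mbox{on }\mathbb W_n,\\
d&=-\frac{\mu}{1+\mu},& e&=-\frac{c\mu(2+\mu)}{1+\mu}&&\mbox{on }\mathbb W_{n+3}.
\end{align*}
So $(d,e)$ tends to $(-\frac12,-\frac32)$ in the first case and to $(-\frac12,\frac32)$ in the second. Since $q^3=-1$ in the limit, the lemma follows.
\end{proof}

\noindent\emph{Proof of Theorem \ref{exact}.} For general $C$, choose a base point free pencil in $U$. By the base point free pencil trick, its product with $W_2$ has dimension $60-10=50$. So the second map of (\ref{koszul}) is surjective, and it suffices to prove that the first map is injective at some point of $\cT_6$. By Lemma \ref{limit}, this follows if for some $\mu$ the equations (\ref{one}) and (\ref{two}) have no non-zero solution.

The space of solutions is invariant under $(a,b,t,v)\mapsto(\zeta a,\zeta b,\zeta t,v)$. So we need only consider eigenvectors, that is, we may assume $h_{il}\in\mathbb W_{k-i-l}$ for some $k\in\ZZ/6$. Equation (\ref{one}) for the pair $(1/p,p)$ means that
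$$\ev_y\Psi=\frac{p\,(a-p^{-1})(b-p^{-1})}{ab}\,P(a,b)\ \mbox{ and }\ \ev_x\Psi=\frac{(a-p)(b-p)}{p\,ab}\,P(a,b),$$
for a polynomial $P=P_0+P_1(a+b)+P_2ab$. By Lemma \ref{transfer}, the polynomial $P$ determines $\Psi$. Moreover, (\ref{two}) becomes a linear system in $P_0,P_1,P_2$ whose coefficients converge as $\mu\rightarrow1$. It is enough to show that for each $k$ the limit system has only the trivial solution.

In the limit $p=e^{\pi i/6}$, and Lemma \ref{transfer} gives
\begin{align*}
-2(\partial_y\Psi)(a,b)&=(\ev_y\Psi)(a,b)+3q^{k}(\ev_x\Psi)(a/q,b/q),\\
2(\partial_x\Psi)(a,b)&=(\ev_x\Psi)(a,b)+3q^{-k}(\ev_y\Psi)(qa,qb).
\end{align*}
Now $\ev_y\Psi$ vanishes at $a=x$ and $\ev_x\Psi$ vanishes at $a=y$, while $qy=p^3=i$ and $x/q=-i$. So (\ref{two}) becomes
$$q^k(\ev_x\Psi)(-i,b/q)+q^{-k}(\ev_y\Psi)(i,qb)=0,$$
which simplifies to
$$q^{2k+1}(b-i)\,P(-i,b/q)=(b+i)\,P(i,qb).$$
As $P$ has degree at most one in $b$, there is a constant $\gamma$ such that
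$$P(-i,b/q)=\gamma(b+i)\ \mbox{ and }\ P(i,qb)=\gamma q^{2k+1}(b-i).$$
The symmetry $P(-i,i)=P(i,-i)$ now reads
$$\gamma(1+q)(1+q^{2k})=0.$$
Here $q=e^{\pi i/3}$, and $q^{2k}$ is a cube root of unity, so neither equals $-1$. Hence $\gamma=0$. Then $P$ vanishes for $a=i$ and for $a=-i$, and therefore $P=0$.
\hfill$\Box$

\end{document}
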